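\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Strongly Repulsive One-Dimensional Quantum Gases with Weak Spin-Orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a strongly repulsive one-dimensional gas responds to weak Raman-induced spin-orbit (SO) coupling in the thermodynamic limit. For a fixed number of impenetrable atoms, an infinitesimal Raman coupling $\Omega$ is known to create a spin spiral of finite amplitude. We prove that in the infinite gas this is replaced by a power law with a density-dependent exponent. Let $\alpha$ be the ratio of the recoil energy to the Fermi energy. For $\alpha<1$ the spiral amplitude scales as $\Omega^{\alpha/(2-\alpha)}$ and the energy gain as $\Omega^{2/(2-\alpha)}$, with upper and lower bounds that match up to logarithms. For $\alpha>1$ the amplitude is of order $\Omega$, despite the macroscopic spin degeneracy at $\Omega=0$. The results hold for bosons and fermions of any spin, at every density, and for infinite or sufficiently large finite repulsion.
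\end{abstract}
\maketitle

\section{Introduction}

Raman-induced SO coupling acts on an atom as a Zeeman field that rotates in space \cite{Lin}. Much of its many-body theory, reviewed by Zhai \cite{Zhai}, rests on mean-field approximations. One strong-coupling prediction highlighted in that review is due to Cui and Ho \cite{CuiHo}. At infinite repulsion all spin states of a one-dimensional gas are degenerate, so an arbitrarily weak Raman coupling $\Omega$ produces a spin spiral whose amplitude does not depend on $\Omega$. This is attractive for experiments, because weak Raman beams cause little heating.

That conclusion comes from degenerate perturbation theory at fixed atom number. It requires a gap for density excitations, and this gap closes as the gas grows. Here we find what happens in the infinite gas. With $k_0$ the laser wave vector, $n$ the density and $k_\text{F}=\pi n$, the results are as follows.

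\begin{itemize}
\item The spiral amplitude vanishes as $\Omega\to0$ at every density, even at infinite repulsion.

\item For $k_0<k_\text{F}$ it vanishes with an exponent that varies continuously between $0$ and $1$. For $k_0>k_\text{F}$ it vanishes linearly. The threshold is exactly one atom per period of the spiral.

\item These laws persist at finite repulsion, once the coupling constant exceeds an explicit power of $1/\Omega$.
\end{itemize}

Several earlier works are related to ours. Guan and Blume carried the perturbation theory for trapped atoms to second order \cite{GuanBlume}. Field theories have been developed for SO coupled fermions \cite{Sun} and bosons \cite{Cole} at finite interaction. Rigorous energy bounds exist for dilute gases without SO coupling \cite{ARS}. The zero-point fluctuations that govern our problem are familiar from correlation functions of strongly repulsive gases \cite{CZ,FB,MF}. If the spins are treated as a rigid classical spiral, our exponent is what a scaling argument of the Cross-Fisher type suggests \cite{CF}, and a similar feedback occurs for nuclear helices in quantum wires \cite{BSL}.

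To our knowledge, the power law and its threshold have not been established for the SO coupled gas. Our proof assumes neither bosonization nor any form of the spin state.

\section{Model and Main Results}

\subsection{Energy and Spiral Amplitude}

We set $\hbar=2m=1$ and consider $N$ identical bosons or fermions in $[0,L]$ with hard walls. At zero detuning the Hamiltonian is
\begin{equation}
H=\sum_j\Big[p_j^2+\frac{\Omega}{2}\big(\sigma_j^+e^{iqx_j}+\text{h.c.}\big)\Big]+\sum_{i<j}\hat g\,\delta(x_i-x_j),\qquad q=2k_0 .
\end{equation}
For spin $S\ge1/2$ we define $\sigma^+=S^+/(2S)$. The coupling $\hat g$ may depend on the spin channel. We assume only $\hat g\ge g>0$, and $g=\infty$ is allowed.

The spiral amplitude of a ground state is
\begin{equation}
M=-\frac1N\Big\langle\sum_j\big(\sigma_j^+e^{iqx_j}+\text{h.c.}\big)\Big\rangle .
\end{equation}
We first let $N\to\infty$ at fixed $n=N/L$. From now on, $M$ and the ground state energy per atom $\varepsilon$ denote any limiting values. We write
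\begin{equation}
E_\text{F}=k_\text{F}^2,\qquad \beta=\frac{k_0}{k_\text{F}},\qquad \alpha=\beta^2,\qquad \omega=\frac{\Omega}{E_\text{F}},\qquad \Delta=\frac{E_\text{F}}3-\varepsilon .
\end{equation}
Thus $\Delta$ is the energy gained relative to the impenetrable gas without Raman coupling. The constants $c,C>0$ and $b\ge0$ depend only on $\alpha$ and $S$, and may change from line to line.

\vspace{0.1in}

$\circ$ \textbf{Theorem 1.} \emph{Let $\nu=2/(2-\alpha)$ for $0<\alpha\le1$, and $\nu=2$ for $\alpha>1$. If $\omega>0$ is small enough and $g/n\ge C\omega^{-\nu}$, then
\begin{equation}
c\,\omega^{\nu}\le\frac{\Delta}{E_\text{F}}\le C\omega^{\nu}\ln^b\frac1\omega,\qquad
c\,\omega^{\nu-1}\le M\le C\omega^{\nu-1}\ln^b\frac1\omega. \label{main}
\end{equation}
For $\alpha>1$ one can take $b=0$. For $\alpha<1$ the lower bound has the explicit form
\begin{equation}
\frac{\Delta}{E_\text{F}}\ge\big(1-o(1)\big)\,\frac{(2-\alpha)e}{\alpha}\Big(\frac{\alpha B\omega}{4e}\Big)^{2/(2-\alpha)},\qquad B=G(2+\beta)\,G(2-\beta), \label{explicit}
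\end{equation}
as $\omega\to0$, where $G$ is the Barnes function.}

\subsection{Reduction to Spinless Fermions}

We choose units with $n=1$, so that $L=N$, $k_\text{F}=\pi$ and $q=2\pi\beta$. A state is determined by its normalized restriction $F$ to the sector $x_1<\dots<x_N$. This function takes values in a chain of $N$ spins, and $\sigma_j^+$ acts on the $j$th spin from the left. Every $F$ that vanishes on the boundary of the sector is admissible for both statistics and has no interaction energy.

We extend $F$ antisymmetrically in the positions and keep the spin chain as a spectator. It becomes a state of spinless fermions with field $a(x)$. For a boundary phase $\phi$, expand $a(x)$ in plane waves with $p\in(2\pi\mathbb Z+\phi)/N$. Let $n_p$ be the probability of a particle if $|p|>\pi$, and of a hole if $|p|\le\pi$. We measure the distance from the Fermi sea by
\begin{equation}
\mathcal E(F)=\frac1N\int_0^{2\pi}\frac{d\phi}{2\pi}\sum_p\min(\delta_p,1)\,n_p,\qquad \delta_p=\big||p|-\pi\big| .
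\end{equation}

\vspace{0.1in}

$\circ$ \textbf{The energy controls $\mathcal E$:} Let $Q$ be the kinetic plus interaction energy per atom. We claim that
\begin{equation}
\mathcal E(F)\le Q-\frac{\pi^2}{3}+\frac Cg+o(1)\qquad(N\to\infty). \label{excess}
\end{equation}
Put $\mathcal B=\sum_j\int_{x_j=x_{j+1}}|F|^2$, so that $NQ\ge\|\nabla F\|^2+g\mathcal B/2$. Define
\[
t(p)=\min(p^2,4\pi^2),\qquad \tilde a(x)=N^{-1/2}\sum_p i\,\frac{t(p)}{p}\,e^{ipx}a_p .
\]
The anticommutation relations give $\|\tilde a(x)\|\le C$. Since $2t-t^2/p^2\ge t$,
\[
\sum_pt(p)\langle a_p^\dag a_p\rangle\le2\,\text{Re}\int\langle\tilde a(x)F,\partial_xa(x)F\rangle dx-\int\|\tilde a(x)F\|^2dx .
\]
The regular part of $\partial_xa(x)F$, combined with the last term, contributes at most $\|\nabla F\|^2$. In addition, $a(x)F$ jumps by twice the boundary value of $F$ whenever $x$ passes another atom. By Cauchy-Schwarz the jumps contribute at most
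\[
4\mathcal B^{1/2}\Big(\int\|\tilde a(x)a(x)F\|^2dx\Big)^{1/2}\le C\sqrt{N\mathcal B}\le\frac g2\mathcal B+\frac{C'N}{g}.
\]
Finally, $\sum_pt(p)\langle a_p^\dag a_p\rangle=\pi^2N/3+\sum_p|t(p)-\pi^2|n_p+O(1)$ and $|t(p)-\pi^2|\ge\min(\delta_p,1)$. This proves Eq.~(\ref{excess}).

\vspace{0.1in}

Our main tool says that a state near the Fermi sea cannot support a large spiral, however its spins are entangled with its motion.

\vspace{0.1in}

$\circ$ \textbf{Theorem 2.} \emph{Let $F_N$ be normalized states with $\limsup\mathcal E(F_N)\le\mathcal E$, where $0<\mathcal E\le1/2$. Let $O_j$ be any operators on the spin chain with $\|O_j\|\le1$. Then}
\begin{equation}
\limsup_{N\to\infty}\frac1N\Big|\sum_j\langle O_je^{iqx_j}\rangle\Big|\le
\begin{cases}C\mathcal E^{\alpha/2}\ln^b(1/\mathcal E),&\alpha\le1,\\ C\mathcal E^{1/2},&\alpha>1.\end{cases} \label{order}
\end{equation}

\vspace{0.1in}

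$\circ$ \textbf{Proof of Theorem 1:} In Sec.~\ref{trial} we prove $\Delta\ge c\,\Omega^\nu$ and Eq.~(\ref{explicit}), for every $g$. In Sec.~\ref{bound} we prove Theorem 2. Since $\varepsilon=Q-\Omega M/2$, Eq.~(\ref{excess}) gives for ground states
\begin{equation}
0\le\limsup\mathcal E(F_N)\le\frac{\Omega M}2-\Delta+\frac Cg . \label{balance}
\end{equation}
The assumption on $g$ ensures $C/g\le\Delta/2$. Hence $\Omega M\ge\Delta$, which gives the lower bound on $M$.

It also follows that Theorem 2 applies with $\mathcal E=\Omega M/2\ge c\,\Omega^\nu$. For $\alpha\le1$ it gives $M\le C(\Omega M)^{\alpha/2}\ln^b(1/\Omega)$, and for $\alpha>1$ it gives $M\le C(\Omega M)^{1/2}$. Solving for $M$ and using $\Delta\le\Omega M$ proves both upper bounds. $\square$

\vspace{0.05in}

Equations~(\ref{order}) and (\ref{balance}) also show that $M\to0$ as $\Omega\to0$ and $g\to\infty$, in whatever way these two limits are taken.

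\section{Formation of the Spin Spiral \label{trial}}

We start from $\Psi_\text{F}\propto\prod_{i<j}|z_i-z_j|$, where $z_j=e^{2\pi ix_j/N}$. This is the Fermi sea on a ring, with energy $\pi^2/3+o(1)$ per atom \cite{Girardeau}. To impose the walls, multiply it by a cutoff that acts within $N^{-1/2}$ of the end points. This changes the total energy by $O(N^{1/2})$ and the distribution of positions by $o(1)$ in total variation. We can therefore ignore the walls below.

\subsection{Trial States}

$\circ$ \textbf{Spins that follow the atoms:} Give atom $j$ the spin state $e^{iqx_j(S^z-\langle S^z\rangle)}\chi$. Here $\chi$ is a coherent state tilted by an angle $\theta$ from $\hat z$ toward $-\hat x$. The kinetic energy per atom rises by $\frac12Sq^2\sin^2\theta$, and the Raman energy per atom is $-\frac12\Omega\sin\theta$. For small $\Omega$ this gives
\[
\Delta\ge\frac{\Omega^2}{8Sq^2},
\]
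which is the required bound for $\alpha\ge1$.

\vspace{0.1in}

$\circ$ \textbf{Spins that follow only the long waves:} For $\alpha<1$ we do better. We measure the long-wavelength displacement weakly and orient each spin according to the estimated position of its atom.

Let $\mathcal N(x)$ count the atoms in $[0,x)$, extended by $\mathcal N(x+N)=\mathcal N(x)+N$. Let $\mathcal P_\xi$ be the Poisson kernel on the ring, with Fourier multiplier $e^{-\xi|k|}$, and put
\[
\bar{\mathcal N}(x)=x+\mathcal P_\xi*(\mathcal N-x).
\]
The length $\xi$ is large but fixed as $N\to\infty$. The measured field is
\[
\mathcal Y=\mathcal P_{\xi/2}*(\mathcal N-x)+\sqrt{\xi/4\pi}\;\mathcal W,
\]
where $\mathcal W$ is unit white noise.

For each outcome, $\Psi_\text{F}$ is multiplied by the square root of its Gaussian likelihood. Averaged over outcomes, this raises the kinetic energy by one quarter of the Fisher information. Per atom the increase is
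\begin{equation}
\frac14\cdot\frac{4\pi}{\xi}\,\|\mathcal P_{\xi/2}\|_2^2\longrightarrow\xi^{-2}. \label{cost}
\end{equation}

Now set $y=\mathcal P_{\xi/2}*\mathcal Y=\bar{\mathcal N}-x+\gamma$. The noise $\gamma$ is a smooth Gaussian field, independent of the atoms, whose variance tends to $1/(4\pi^2)$. Let $\hat x_j$ be the smallest solution of $x+y(x)=j-\frac12$. We give spin $j$ the coherent state with $\langle\sigma_j^+\rangle=-\frac12e^{-iq\hat x_j}$. This choice depends only on the outcome, so it costs no further kinetic energy. The Raman energy of the resulting mixed state is
\[
-\frac\Omega2\sum_j\mathbb E\cos q(x_j-\hat x_j).
\]

We next replace $x_j-\hat x_j$ by
\[
R_j=x_j+y(x_j)-j+\tfrac12=\bar{\mathcal N}(x_j)-j+\tfrac12+\gamma(x_j).
\]
Let $\mu_j=\sup_x|y(x)-y(x_j)|/|x-x_j|$. Since $R_j=x_j-\hat x_j+y(x_j)-y(\hat x_j)$, we have $|x_j-\hat x_j|\le2|R_j|$ whenever $\mu_j\le1/2$. In all cases it follows that
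\begin{equation}
\big|e^{iq(x_j-\hat x_j)}-e^{iqR_j}\big|\le C\mu_j(1+|R_j|). \label{replace}
\end{equation}

The distribution $\Psi_\text{F}^2$ is the circular unitary ensemble. We use two standard facts about it. The first is $\mathbb E|\sum_jz_j^k|^2=\min(k,N)$ for $k\ge1$. The second is Szeg\H{o}'s inequality \cite{Simon}: for real $u=\sum_{k\ne0}u_kz^k$,
\begin{equation}
\mathbb E\exp\sum_ju(z_j)\le\exp\sum_{k\ge1}k|u_k|^2 . \label{szego}
\end{equation}

Apply Eq.~(\ref{szego}) to $\bar{\mathcal N}'-1$ and $\bar{\mathcal N}''$, and use Gaussian moments for $\gamma'$ and $\gamma''$. This shows that the supremum of $|y'|$ on a unit interval has $L^4$ norm $O(1/\xi)$. By the Hardy-Littlewood maximal inequality, the same holds for the largest $\mu_j$ in a unit interval. The number of atoms in that interval has bounded moments. The first fact gives $\mathbb E(\bar{\mathcal N}-\mathcal N)^2\le C\ln\xi$, so the largest $|R_j|$ in the interval has $L^2$ norm $O(\sqrt{\ln\xi})$.

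By H\"older's inequality, the mean error per atom in Eq.~(\ref{replace}) is $O(\xi^{-1}\sqrt{\ln\xi})$. The average over $\gamma$ gives a factor $e^{-\alpha/2}$. It remains to compute
\[
\mathcal A=\frac1N\,\mathbb E\sum_je^{iq(\bar{\mathcal N}(x_j)-j+1/2)} .
\]

\subsection{The Debye-Waller Factor}

The function $e^{iq(\bar{\mathcal N}-\mathcal N)}$ is periodic, so its derivative, including the jumps at the atoms, integrates to zero. Since $\mathbb E|\bar{\mathcal N}'-1|=O(1/\xi)$, this gives
\begin{equation}
\mathcal A=\frac{\pi\beta}{\sin\pi\beta}\,Z+O(1/\xi),\qquad Z=\mathbb E\,e^{iq(\bar{\mathcal N}(0)-\mathcal N(0))}. \label{AZ}
\end{equation}
The Fourier series of $\mathcal N$ shows that $Z=\mathbb E[\Phi\,\Pi_r]$, where $r=e^{-2\pi\xi/N}$ and
\[
\Phi=\prod_je^{i\beta(\pi-\arg z_j)},\qquad \Pi_t=\prod_j(1-tz_j)^{\beta}(1-t\bar z_j)^{-\beta},\qquad 0<\arg z_j<2\pi .
\]
We evaluate $Z$ by a character expansion, in the spirit of Refs.~\cite{BD,KKMST}.

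Let $\chi_{\lambda\mu}$ be the $U(N)$ character with highest weight $(\lambda_1,\lambda_2,\dots,-\mu_2,-\mu_1)$, and let $d_{\lambda\mu}$ be its dimension. When the lengths of $\lambda$ and $\mu$ sum to at most $N$, Koike's formula \cite{Koike} states
\[
\chi_{\lambda\mu}=\sum_\tau(-1)^{|\tau|}s_{\lambda/\tau}(z)\,s_{\mu/\tau'}(\bar z).
\]
Put $s_\lambda[u]=\prod_{\square\in\lambda}(u+c_\square)/h_\square$, where $c_\square$ and $h_\square$ are the content and hook length. The Cauchy identities \cite{Macdonald} give $\sum_\lambda s_\lambda[\pm\beta]^2t^{|\lambda|}=(1-t)^{-\alpha}$ and, through order $t^N$,
\begin{equation}
(1-t^2)^{-\alpha}\,\Pi_t=\sum_{\lambda,\mu}t^{|\lambda|+|\mu|}s_\lambda[-\beta]\,s_\mu[\beta]\,\chi_{\lambda\mu}. \label{gen}
\end{equation}

The average $\mathbb E[\Phi\chi_{\lambda\mu}]$ is the determinant with entries $\sin\pi\beta/[\pi(\beta-l_i+N-j)]$, where $l_i$ is the $i$th component of the highest weight plus $N-i$. Cauchy's determinant formula gives
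\begin{equation}
\mathbb E[\Phi\chi_{\lambda\mu}]=D_N\,d_{\lambda\mu}\prod_{\square\in\lambda}\frac{c_\square-\beta}{N+c_\square-\beta}\prod_{\square\in\mu}\frac{c_\square+\beta}{N+c_\square+\beta}, \label{ff}
\end{equation}
where
\[
D_N=\prod_{k=1}^N\frac{\Gamma(k)^2}{\Gamma(k+\beta)\Gamma(k-\beta)}\sim G(1+\beta)G(1-\beta)N^{-\alpha}.
\]
With $n_{ij}=N+1-i-j$, Weyl's dimension formula reads
\[
d_{\lambda\mu}=s_\lambda[N]\,s_\mu[N]\prod_{i,j}\Big(1-\frac{\lambda_i\mu_j}{(n_{ij}+\lambda_i)(n_{ij}+\mu_j)}\Big),
\]
where the product runs over the nonzero parts. For $k=|\lambda|+|\mu|\le N/2$, Eq.~(\ref{ff}) therefore equals $D_Ns_\lambda[-\beta]s_\mu[\beta](1+O(k/N))$.

These factors are the same as those in Eq.~(\ref{gen}), so the terms add without cancellation. The Taylor coefficients $\mathcal Z_k$ of $\mathcal Z(t)=(1-t^2)^{-\alpha}\mathbb E[\Phi\Pi_t]$ thus satisfy
\begin{equation}
\mathcal Z_k=D_N\binom{k+2\alpha-1}{k}\big(1+O(k/N)\big),\qquad k\le N/2. \label{coef}
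\end{equation}

To control the other coefficients, apply Eq.~(\ref{szego}) to $|\Pi_t|^2$. With Cauchy-Schwarz this gives $|\mathcal Z(t)|\le(1-|t|^2)^{-\alpha}$ for complex $|t|<1$. Choose a smooth $\rho$ that equals $0$ below $1/4$ and $1$ above $1/2$. The Fourier transform of $\rho(s)e^{-\pi\xi s}$ has $L^1$ norm at most $Ce^{-c\xi}$. Cauchy's formula on $|t|=\sqrt r$ and Poisson summation then give
\[
\Big|\sum_k\rho(k/N)\mathcal Z_kr^k\Big|\le Ce^{-c\xi}(1-r)^{-\alpha}.
\]
The weights $\binom{k+2\alpha-1}{k}r^k$ sum to $(1-r)^{-2\alpha}$, and their mean $k$ is $O(N/\xi)$. Using Eq.~(\ref{coef}) for the rest of the series, we obtain
\[
Z=D_N\Big(\frac{1+r}{1-r}\Big)^{\alpha}\big(1+O(1/\xi)\big)+O(e^{-c\xi}),
\]
uniformly for large $N$. As $N\to\infty$, Eq.~(\ref{AZ}) becomes $\mathcal A=B(\pi\xi)^{-\alpha}+O(1/\xi)$.

Together with Eq.~(\ref{cost}), this yields
\begin{equation}
\Delta\ge\frac\Omega2\Big[B(\sqrt e\,\pi\xi)^{-\alpha}-C\xi^{-1}\sqrt{\ln\xi}\Big]-\xi^{-2}.
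\end{equation}
For $\alpha<1$ the error is of lower order. Optimizing the two main terms gives $\xi\propto\Omega^{-1/(2-\alpha)}$ and proves Eq.~(\ref{explicit}).

\section{Suppression of the Spiral by Zero-Point Motion \label{bound}}

We now prove Theorem 2. The operator $e^{iqx_j}$ adds momentum $q$ near $x_j$. Close to the Fermi sea, a logarithmically smeared momentum has very small fluctuations, so such a kick has a very small matrix element. The logarithmic profile is borrowed from McBryan and Spencer \cite{MS}. We first prove this for states whose excitations all lie near the Fermi points. We then remove the other excitations one scale at a time.

\subsection{Labelling the Atoms on a Ring}

Join the ends of $[0,N]$ and allow any number of fermions. Add an integer counter $J$, initially zero, with $T|J\rangle=|J+1\rangle$, and extend the field by $a(x+N)=a(x)T$. The eigenvalue $e^{i\phi}$ of $T$ is the boundary phase used above.

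Put $O_j=0$ for $j\notin\{1,\dots,N\}$. Let $\mathcal N(x)$ now be $J$ plus the number of fermions in $[0,x)$, and define
\[
V(w)=\int_0^Nw(x)\,a^\dag(x)O_{\mathcal N(x)+1}a(x)\,dx=\sum_iO_{J+i}\,w(x_i).
\]
Let $P_\eta$ project onto states with no particle or hole at $\delta_p>\eta$. For smooth $w$ supported in a closed interval $I\subset(0,N)$, we need three properties.

\begin{itemize}
\item[(i)] The fields $a(y)$ and $a^\dag(y)$ commute with $V(w)$ when $y$ lies between $I$ and $I+N$. Removing an atom to the right of $I$ changes no label in $I$, and on the left the factor $T$ compensates.

\item[(ii)] For smooth, real, periodic $f$, the operator $X=\frac12\int a^\dag(fp+pf)a$ moves the atoms along the flow of $f$. The flow preserves their order, and the counter preserves the labels in $I$ when an atom crosses the origin. Hence $[X,V(w)]=V(-ifw')$.

\item[(iii)] For $\eta\le6$, the field $a(x)$ acts on the range of $P_\eta$ as its part $a_<(x)$ with $|p|\le\pi+6$, and $\|a_<(x)\|\le C$. This bounds the one- and two-body densities. Therefore $\|P_\eta V(w)P_\eta\|\le C\|w\|_1$, while $\|V(w)P_\eta\|$ and $\|V(w)^\dag P_\eta\|$ are at most $C(1+|I|)\|w\|_\infty$.
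\end{itemize}

\subsection{States near the Fermi Sea}

$\circ$ \textbf{Lemma.} \emph{Let $0<\eta\le6$ and $\ell=\ln(3+1/\eta)$. For all large $N$ there is a smooth $w$, supported in $|x|\le\ell^3$, with $\int we^{-iqx}dx=1$ and $\|w\|_1+\|w\|_\infty\le C$, with the following property. For $\ell^3<x_0<N-\ell^3$, the function $w_{x_0}(x)=e^{iqx_0}w(x-x_0)$ satisfies
\begin{equation}
\|P_\eta V(w_{x_0})P_\eta\|\le C\ell^{5\alpha+1}\eta^\alpha \label{key}
\end{equation}
for every sequence of contractions $O_j$ on any spectator space.}

\vspace{0.05in}

By (iii) it suffices to treat small $\eta$. In the proof we measure positions from $x_0$ and write $P=P_\eta$.

\vspace{0.1in}

$\circ$ \textbf{The smeared momentum:} Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Put $\kappa=\ell^{-5}$, choose $\kappa'=2^{-j}\kappa\in(4\eta,8\eta]$, and set $\psi(k)=\zeta(k/\kappa)-\zeta(k/\kappa')$. With $k\in2\pi\mathbb Z/N$, define
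\[
f=f_++f_-,\qquad f_+(x)=\overline{f_-(x)}=\frac{\pi}{N\Lambda}\sum_{k>0}\frac{\psi(k)}ke^{ikx},\qquad\Lambda=\frac{2\pi}N\sum_{k>0}\frac{\psi(k)}k .
\]
Then $f(0)=1$, $|f_\pm|\le1/2$ and $\Lambda=\ln(\kappa/\eta)+O(1)$. Also $\|f_\pm'\|_1\le C$, because each of the $O(\Lambda)$ dyadic pieces of $\psi$ contributes $O(1/\Lambda)$.

Fix the phase $\phi$ and let $|0\rangle$ be the Fermi sea. Counting particle-hole pairs gives
\begin{equation}
s_0^2:=\|X|0\rangle\|^2\le(\pi+\kappa)^2\sum_k|f_k|^2\frac{N|k|}{2\pi}\le\frac{(\pi+\kappa)^2}{2\Lambda}. \label{var}
\end{equation}
Set
\[
s^2=\frac{\pi^2}{2\Lambda}\Big(1+\frac1\Lambda\Big),\qquad m=\Big\lfloor\frac{q^2}{4s^2}\Big\rfloor=2\alpha\Lambda+O(1).
\]

\vspace{0.1in}

$\circ$ \textbf{Gaussian moments:} We claim that
\begin{equation}
\|X^jP\|\le v_j:=\sqrt{j!}\,(2s^2)^{j/2},\qquad0\le j\le m. \label{mom}
\end{equation}
As in the Luttinger model \cite{ML}, we separate right and left movers. For $u=\sum u_ke^{ikx}$ let
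\[
X_\pm(u)=\sum_ku_k\sum_{\pm(p+k/2)>0}(p+k/2):\!a_{p+k}^\dag a_p\!:\;,
\]
where the colons subtract the expectation value in $|0\rangle$. Then $X=A+A^\dag$, with $A=X_+(f_-)+X_-(f_+)$. The operator $A$ shifts a fermion toward the centre of the sea by more than $2\eta$. Its target mode is occupied, so
\[
AP=0 .
\]

Each application of $X$ changes a momentum by at most $\kappa$. All vectors below therefore lie in the range of $P'=P_{\eta'}$, where $\eta'=\eta+3m\kappa=O(\ell^{-4})$. Between such vectors only the modes with $\delta_p\le\eta'$ contribute to $X_\pm(u)$. Multiplication by $u$, compressed to these modes, has trace norm at most $C\eta'\|u\|_1$. A fermionic one-body operator is bounded by its trace norm, so
\begin{equation}
\|P'X_\pm(u)P'\|\le C\eta'\|u\|_1. \label{small}
\end{equation}

The first-order operators $\frac12(up+pu)$ close under commutation. Truncating them to a half-line in momentum changes their commutators only among modes near $p=0$. Those modes are filled and contribute only a constant. On the range of $P'$ we thus have
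\[
\mathcal C:=[A,A^\dag]=s_0^2-iX_+(u_0)+iX_-(u_0),\qquad[X,X_\pm(u_l)]=-iX_\pm(u_{l+1})+\text{const},
\]
for $l\le m$. Here $u_l$ denotes the sequence of functions
\[
u_0=f_-f_+'-f_+f_-',\qquad u_{l+1}=fu_l'-u_lf' .
\]
The constant is the expectation value of the commutator in $|0\rangle$. By Eq.~(\ref{small}), its modulus is at most $Cs_0\eta'\|u_l\|_1$.

The frequencies of $u_l$ are at most $(l+1)\kappa$, so Bernstein's inequality gives $\|u_l\|_1\le C(l+1)!\,\kappa^l$. Write $\text{ad}_X=[X,\cdot\,]$. Since $m\kappa/s\to0$, these bounds and Eq.~(\ref{var}) imply
\begin{equation}
\sum_{l=0}^m\binom ml s^{-l}\|P'\,\text{ad}_X^l(\mathcal C)P'\|\le s_0^2+Cm\eta'\le s^2 . \label{nested}
\end{equation}

We now prove Eq.~(\ref{mom}) by induction. From $AP=0$ we get
\[
PX^{2j}P=P[X^{2j-1},A^\dag]P=\sum_{i=0}^{2j-2}PX^i\mathcal CX^{2j-2-i}P .
\]
For $i=j-1+d$ with $d\ge0$, insert $X^d\mathcal C=\sum_l\binom dl\text{ad}_X^l(\mathcal C)X^{d-l}$. Since $v_{j-1-l}\le s^{-l}v_{j-1}$, Eq.~(\ref{nested}) bounds this term by $s^2v_{j-1}^2$. The other terms are adjoints of these. Hence $\|X^jP\|^2\le(2j-1)s^2v_{j-1}^2\le v_j^2$, uniformly in $\phi$.

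\vspace{0.1in}

$\circ$ \textbf{Proof of the Lemma:} Introduce the coordinate $Y(x)=\int_0^xdx'/f(x')$, in which $f\partial_x=\partial_Y$. On $|x|\le\ell^3$ we have $|f-1|\le\kappa^2x^2$, and therefore $|Y-x|=O(1/\ell)$.

Choose a smooth probability density $h$ supported in $|Y|\le\ell^3/(2m)$, obtained by rescaling a fixed one. Define
\[
w^0=e^{iqY}h^{*m}(Y),\qquad w=q^{-m}(-if\partial_x)^mw^0=e^{iqY}(h-ih'/q)^{*m}(Y),
\]
where $*m$ denotes a convolution power. Since $m\|h'\|_1=O(1/\ell)$, both $\|w\|_1$ and $\int we^{-iqx}dx$ equal $1+O(1/\ell)$. Also $\|w\|_\infty\le C$.

Property (ii) gives $V(w)=q^{-m}\,\text{ad}_X^mV(w^0)$. Expanding the commutators and using (iii) and Eq.~(\ref{mom}), we find
\[
\|PV(w)P\|\le Cq^{-m}\sum_{i=0}^m\binom miv_iv_{m-i}\le C\sqrt{(m+1)!}\,\Big(\frac{4s^2}{q^2}\Big)^{m/2}\le Cm^{3/4}e^{-m/2}.
\]
The second step uses $\sum_i\binom mi^{1/2}\le\sqrt{(m+1)2^m}$. The third uses $4s^2/q^2\le1/m$ and Stirling's formula. Finally $e^{-m/2}\le C(\eta/\kappa)^\alpha$. Normalizing $w$ gives Eq.~(\ref{key}). $\square$

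\subsection{Removing the Excitations}

We transfer excitations into auxiliary fermion fields, using a new empty field $d$ in each step. For particles put $c=a$ and give $d$ charge $+1$. For holes put $c=a^\dag$ and give $d$ charge $-1$. In both cases $d$ obeys the same boundary condition as $c$. One step is the evolution $F_t=e^{tK}F$ for $0\le t\le1$, where
\begin{equation}
K=\sum_p\vartheta(p)\big(c_p^\dag d_p-d_p^\dag c_p\big)=\oint\big(c_y^\dag d(y)-\text{h.c.}\big)dy .
\end{equation}
Here $c_y$ is the field $c$ smeared around $y$ with the Fourier transform of $\vartheta$. The step conserves $c_p^\dag c_p+d_p^\dag d_p$, and it empties $c_p$ wherever $\vartheta(p)=\pi/2$.

To keep track of the labels, we include the auxiliary charge in $[0,x)$ in $\mathcal N(x)$. We follow the quantity
\[
\mathcal M=\frac1N\int_0^Ne^{iqx}\big\langle a_<^\dag(x)\,O_{\mathcal N(x)+1}\,a_<(x)\big\rangle dx .
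\]
Initially it differs from the average in Eq.~(\ref{order}) by at most $C\sqrt{\mathcal E}$, because the density of fermions with $|p|>\pi+6$ is at most $\mathcal E$. Here and below we omit terms that vanish as $N\to\infty$.

\vspace{0.1in}

$\circ$ \textbf{Large momenta:} The first step uses a smooth $\vartheta$ equal to $0$ for $|p|\le\pi+2$ and to $\pi/2$ for $|p|\ge\pi+4$. The auxiliary density stays below $\mathcal E$.

The commutator of $K$ with $a_<(x)$ is an auxiliary annihilation operator acting directly on the state. This term and its adjoint contribute at most $C\sqrt{\mathcal E}$ to $d\mathcal M/dt$.

For the remaining commutator, write $\vartheta=\pi/2-\tilde\vartheta$. The constant part gives a local operator that commutes with $\mathcal N(x)$. In the other part, integrate over $y\in(x,x+N)$. On this interval $a(y)$ and $d(y)$ commute with $O_{\mathcal N(x)+1}$. Since $\tilde\vartheta$ is smooth and compactly supported, the commutator with the smeared field has norm at most $C(1+z)^{-2}$, where $z$ is the distance between $x$ and $y$ on the ring. It is multiplied by $\|d(y)F_t\|$, whose average is at most $\sqrt{\mathcal E}$.

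This step therefore changes $\mathcal M$ by at most $C\sqrt{\mathcal E}$ and ends in the range of $P_4$.

\vspace{0.1in}

$\circ$ \textbf{Momentum shells:} For $\eta=2,1,\frac12,\dots$ we perform one step for particles and one for holes. On the corresponding side of the Fermi points we take $\vartheta=\frac\pi2\Theta(\delta_p/\eta)$. The fixed function $\Theta$ is of Gevrey class two, equals $1$ on $[1,2]$, and is supported in $[\frac12,3]$. The smearing kernel is then bounded by $C\eta\,e^{-c\sqrt{\eta|y|}}$.

These two steps take the range of $P_{2\eta}$ into that of $P_\eta$. The total auxiliary density, including all earlier steps, is at most $C\mathcal E/\eta$.

Take $w$ and $\ell$ from the Lemma for $P=P_{3\eta}$. Let $V_{x_0}$ be $V(w_{x_0})$ with the auxiliary charge counted up to $x_0$ rather than up to $x$. This count can be absorbed into the contractions $O_j$, so Eq.~(\ref{key}) applies to $V_{x_0}$.

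The two ways of counting agree unless an auxiliary fermion lies within $\ell^3$ of $x_0$. Since $\int w_{x_0}(x)dx_0=e^{iqx}$, property (iii) gives
\begin{equation}
\Big|\mathcal M-\frac1N\int\langle V_{x_0}\rangle dx_0\Big|\le C\ell^3\mathcal E/\eta . \label{window}
\end{equation}

For $y\in(x_0,x_0+N)$ the field $d(y)$ commutes with $V_{x_0}$. Both $d(y)$ and $c_y$ commute with $P$. Hence
\begin{equation}
\Big|\frac d{dt}\langle V_{x_0}\rangle\Big|\le2\int_{x_0}^{x_0+N}\max_\#\big\|P[V_{x_0},c_y^\#]P\big\|\,\|d(y)F_t\|\,dy, \label{flow}
\end{equation}
where $c_y^\#$ is $c_y$ or $c_y^\dag$.

We bound the commutator in two ways. The Lemma applies directly, with $\|c_y\|\le C\eta^{1/2}$. Alternatively, by (i) only the tail of the kernel fails to commute, and (iii) bounds its contribution. With $z$ the distance between $y$ and $x_0$ on the ring,
\[
\big\|P[V_{x_0},c_y^\#]P\big\|\le C\eta^{1/2}\min\big\{\ell^{5\alpha+1}\eta^\alpha,\ \ell^3e^{-c\sqrt{\eta z}}\big\}.
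\]
The integral of this bound over $y$ is at most $C\ell^{5\alpha+3}\eta^{\alpha-1/2}$. The average of $\|d(y)F_t\|$ is at most $C\sqrt{\mathcal E/\eta}$. Averaging Eq.~(\ref{flow}) over $x_0$ and using Eq.~(\ref{window}), we find that the shell changes $\mathcal M$ by at most
\[
C\ell^b\big(\eta^{\alpha-1}\sqrt{\mathcal E}+\mathcal E/\eta\big).
\]

\vspace{0.1in}

$\circ$ \textbf{Proof of Theorem 2:} Stop at a dyadic scale $\eta_*$, and bound the final value of $\mathcal M$ by Eqs.~(\ref{key}) and (\ref{window}). The left side of Eq.~(\ref{order}) is at most
\begin{equation}
C\sqrt{\mathcal E}\sum_{\eta_*\le\eta\le2}\eta^{\alpha-1}\ln^b(3+1/\eta)+C\Big(\eta_*^\alpha+\frac{\mathcal E}{\eta_*}\Big)\ln^b(3+1/\eta_*),
\end{equation}
where the sum is over dyadic $\eta$.

For $\alpha\le1$, choose $\eta_*$ of order $\mathcal E^{1/2}$. This gives the first line of Eq.~(\ref{order}). For $\alpha>1$ the sum converges. Choosing $\eta_*$ of order $\mathcal E^{1/(1+\alpha)}$ makes the last term $O(\sqrt{\mathcal E})$, which gives the second line. $\square$

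\section{Challenges and Future Directions}

The exponent can be tuned through either the density or the angle between the Raman beams. For counter-propagating beams of wavelength $790$~nm, the threshold $k_0=k_\text{F}$ lies at about $2.5$ atoms per micrometer. At twice this density $\alpha=1/4$, and the spiral amplitude scales as $\Omega^{1/7}$ up to logarithms. Weak beams therefore still produce a strongly enhanced spiral in a long tube, provided that the density is above the threshold.

Several questions remain open.

\vspace{0.1in}

$\circ$ \textbf{The exact prefactor.} We expect that the logarithms in Theorem 1 can be removed for $\alpha<1$, and that the prefactor is then given by the vacuum energy of the sine-Gordon model \cite{Zamolodchikov}. We have not proved this. At $\alpha=1$ our bounds do not decide whether a logarithmic correction is present.

\vspace{0.1in}

$\circ$ \textbf{Competition with spin exchange.} The condition $g/n\ge C\omega^{-\nu}$ is sufficient for the power law. For weaker repulsion, Eqs.~(\ref{order}) and (\ref{balance}) still bound the spiral from above, but they do not determine the crossover. In that regime bosons and fermions should behave differently.

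\vspace{0.1in}

$\circ$ \textbf{Detuning and temperature.} We have treated the ground state at zero detuning. Theorem 2 holds for arbitrary spin states, and by purification also for mixed states, so it remains available when these restrictions are lifted.

\end{document}
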